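# A short proof of local existence for the non-resistive MHD equations in critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin, McCormick, Robinson and Rodrigo proved local existence for the viscous, non-resistive MHD equations on $\mathbb R^n$, $n=2,3$, with data in $B^{n/2-1}_{2,1}\times B^{n/2}_{2,1}$. We give a short, self-contained proof, which is the same in every dimension $n\ge2$. We measure the Besov norm with truncated powers of $|\xi|$ instead of dyadic cut-offs. All the nonlinear estimates then follow from an elementary pointwise inequality and $L^1*L^2\subset L^2$. No paraproducts, transport theory or compact embeddings are used.

## 1. Introduction

For $\nu>0$, consider on $\mathbb R^n$ the system

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p&=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b&=b\cdot\nabla u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
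\end{aligned}\tag{1}
$$

We abbreviate three inhomogeneous Besov spaces:

$$X^-=B^{n/2-1}_{2,1},\qquad X=B^{n/2}_{2,1},\qquad X^+=B^{n/2+1}_{2,1}.$$

**Theorem 1.** *Let $n\ge2$, and let $u_0\in X^-$ and $b_0\in X$ be divergence free. There is a time $T=T(n,\nu,u_0,\|b_0\|_X)>0$ such that (1) has a weak solution with data $(u_0,b_0)$ and*

$$u\in L^\infty(0,T;X^-)\cap L^1(0,T;X^+),\qquad b\in L^\infty(0,T;X).\tag{2}$$

For $n=2,3$ this is the main theorem of Chemin, McCormick, Robinson and Rodrigo [4, Theorem 1.1].

### Previous results and proofs

Fefferman, McCormick, Robinson and Rodrigo [5] treated data in $H^s$ with $s>n/2$. The endpoint proof in [4] uses Bony's decomposition, a commutator lemma from [1] and a trilinear estimate of Chemin. It treats the two dimensions separately, and needs a Calderón splitting when $n=3$. Uniqueness was proved in [4] for $n=3$ and by Wan [8] for $n=2$.

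Li, Tan and Yin [7] proved existence and uniqueness in the homogeneous spaces $\dot B^{n/p-1}_{p,1}\times\dot B^{n/p}_{p,1}$, for $n\ge2$ and $1\le p\le2n$. Ye, Luo and Yin [9] extended existence to all $p<\infty$ and proved continuous dependence for $p\le 2n$. A preprint of Guo [6] gives well-posedness for $2n\le p<\infty$. Chen, Nie and Ye [3] proved ill-posedness when the summation index is larger than $1$.

The simplest earlier existence argument we know is that of [7], which [9] follows. It avoids the Calderón splitting, but it quotes its main analytic inputs: the Besov product laws, the Besov estimate for the linear transport equation, and localisation and compactness theorems in Besov spaces. The transport estimate is the central one. It rests on Bony's decomposition and the commutator lemma [1, Lemma 2.100], and the construction in [6] also relies on it.

### What is new

The new contribution is a proof that needs none of these inputs. Its tools are Plancherel's theorem, the inequalities of Young, Minkowski and Gronwall, Picard's theorem for ODEs, and weak compactness in $L^2$.

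The usual case analysis arises because two frequencies outside a dyadic shell can add up to a frequency inside it. We replace the dyadic cut-offs by the monotone weights

$$w_k(\xi)=2^{-kn/2}\min(|\xi|,2^k)^n .$$

These give an equivalent norm on $X$, and they satisfy $w_k(\xi+\eta)\le 2^n(w_k(\xi)+w_k(\eta))$. Each weight can therefore be handled alone, as if it defined a Sobolev norm. The product and commutator estimates then have one short common proof (Lemma 2), and the a priori bound reduces to one scalar inequality.

Several ingredients are borrowed. Bounding a commutator by a pointwise symbol inequality and Young's inequality is the method of [5], where the weight is $|\xi|^s$. Our point is that this method reaches the Besov endpoint once the weight is truncated. The norm equivalence is a form of the classical description of Besov spaces by Peetre's $K$-functional [2]. The Fourier truncation is the one in [4, 5]. Using the short-time smallness of the heat flow in $L^2_tX$ is the Fujita–Kato argument, as in [7].

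Sections 2–4 contain the whole proof of Theorem 1. Section 5 is not needed for it. There we recover time continuity, uniqueness in all dimensions, and the two-dimensional lifespan bound of [4]. Our method is based on $L^2$, and we make no claim about $p\ne2$.

## 2. Notation

Constants $C$, and those implied by $\lesssim$, depend only on $n$ and $\nu$. We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^n)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and $L^q_tY=L^q(0,t;Y)$. The Fourier transform is unitary, so that $|\widehat{fg}|\le|\hat f|*|\hat g|$.

Let $A_0=\{|\xi|<2\}$, and $A_j=\{2^j\le|\xi|<2^{j+1}\}$ for $j\ge1$. Let $P_j$ be the Fourier multiplier with symbol $\mathbf 1_{A_j}$, and let $S_N=P_0+\dots+P_N$. We use the norm

$$\|f\|_{B^s_{2,1}}=\sum_{j\ge0}2^{js}\|P_jf\|_2 .$$

By Plancherel's theorem it is equivalent to the norm defined with a smooth dyadic partition, since only pieces with nearby indices overlap. Differentiation is bounded from $X^+$ to $X$ and from $X$ to $X^-$. Also $X^-\subset L^2$ and $X\subset H^1$. Since $|A_j|\lesssim2^{jn}$, the Cauchy–Schwarz inequality gives

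$$\|f\|_\infty\le\|\hat f\|_1\lesssim\|f\|_X,\qquad \|f\|_X^2\le\|f\|_{X^-}\|f\|_{X^+}.\tag{3}$$

Let $\mathbb P$ be the Leray projector. Our convention is that $\operatorname{div}(f\otimes g)=f\cdot\nabla g$ when $\operatorname{div}f=0$. A *weak solution* is a pair of divergence-free fields, weakly continuous from $[0,T]$ to $L^2$, which takes the initial data and satisfies

$$\partial_tu-\nu\Delta u=\mathbb P\operatorname{div}(b\otimes b-u\otimes u),\qquad \partial_tb=\operatorname{div}(b\otimes u-u\otimes b)\tag{4}$$

in distributions. In the class (2) we have $u,b\in L^\infty_TL^2\cap L^2_TL^\infty$ by (3), so the tensors in (4) lie in $L^2_TL^2$. Thus (4) is (1) with $p=\Delta^{-1}\operatorname{div}\operatorname{div}(b\otimes b-u\otimes u)\in L^2_TL^2$.

## 3. Truncated weights

Set $w_0=1$, and $w_k(\xi)=2^{-kn/2}\min(|\xi|,2^k)^n$ for $k\ge1$. Let $W_k$ be the Fourier multiplier with symbol $w_k$. We have

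$$w_k=2^{kn/2}\ \text{ on }A_k,\qquad w_k\le 2^n\,2^{jn/2}\,2^{-|j-k|n/2}\ \text{ on }A_j .$$

Using $\|W_kP_kf\|_2\le\|W_kf\|_2\le\sum_j\|W_kP_jf\|_2$ and summing a geometric series in $k$, we obtain

$$\|f\|_X\le\sum_{k\ge0}\|W_kf\|_2\lesssim\|f\|_X.\tag{5}$$

**Lemma 2.** *For $f,g\in X$ and a vector field $v\in X^+$,*

$$\sum_{k}\|W_k(fg)\|_2\lesssim\|f\|_X\|g\|_X,\qquad \sum_{k}\big\|[W_k,v\cdot\nabla]g\big\|_2\lesssim\|\nabla v\|_X\|g\|_X .$$

*In particular, $\|fg\|_X\lesssim\|f\|_X\|g\|_X$.*

*Proof.* Fix $w=w_k$. We claim that for all $\xi,\eta\in\mathbb R^n$,

$$
\begin{aligned}
w(\xi)&\le2^n\big(w(\eta)+w(\xi-\eta)\big),\\
|\eta|\,|w(\xi)-w(\eta)|&\le n2^n\,|\xi-\eta|\,\big(w(\eta)+w(\xi-\eta)\big).
\end{aligned}\tag{6}
$$

As a function of the radius, $w$ satisfies

$$(r/R)^nw(R)\le w(r)\le w(R)\qquad(0\le r\le R,\ R>0).$$

The first line of (6) follows because one of $|\eta|$ and $|\xi-\eta|$ is at least $|\xi|/2$. For the second line, let $r\le R$ be the numbers $|\xi|,|\eta|$ in increasing order. We may assume $R>0$. The left side is at most

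$$R\big(1-(r/R)^n\big)w(R)\le n(R-r)\,w(R)\le n|\xi-\eta|\max\big(w(\xi),w(\eta)\big),$$

and the first line finishes the proof of (6).

The Fourier transform of $[W_k,v\cdot\nabla]g=W_k(v\cdot\nabla g)-v\cdot\nabla W_kg$ is

$$(2\pi)^{-n/2}\int\big(w(\xi)-w(\eta)\big)\,\big(i\eta\cdot\hat v(\xi-\eta)\big)\,\hat g(\eta)\,d\eta .$$

Let $h_k$ be either $W_k(fg)$ or this commutator. In the second case put $f=\nabla v$, so that $|\hat f(\zeta)|=|\zeta||\hat v(\zeta)|$. In both cases (6) gives

$$|\hat h_k|\lesssim|\hat f|*|w_k\hat g|+|w_k\hat f|*|\hat g| .$$

By Young's inequality, $\|h_k\|_2\lesssim\|\hat f\|_1\|W_kg\|_2+\|W_kf\|_2\|\hat g\|_1$. Summing over $k$ and using (5),

$$\sum_k\|h_k\|_2\lesssim\|\hat f\|_1\|g\|_X+\|f\|_X\|\hat g\|_1 .\tag{7}$$

Now apply (3). ∎

## 4. Proof of Theorem 1

Consider the truncated system

$$
\begin{aligned}
\partial_tu-\nu\Delta u&=S_N\mathbb PF,\qquad F=\operatorname{div}(b\otimes b-u\otimes u),\\
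\partial_tb&=S_N\operatorname{div}(b\otimes u-u\otimes b),
\end{aligned}\tag{8}
$$

with data $(S_Nu_0,S_Nb_0)$. The last right side is divergence free, because the tensor is antisymmetric. So (8) is an ODE, with bounded linear and bilinear terms, in the Hilbert space of pairs of real divergence-free fields in $S_NL^2$. Pairing the equations with $u$ and $b$ and adding gives

$$\|u(t)\|_2^2+\|b(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds\le E^2:=\|u_0\|_2^2+\|b_0\|_2^2 .\tag{9}$$

Hence the solution given by Picard's theorem is global. We shall bound, independently of $N$, the continuous function

$$Z(t)=\int_0^t\big(\|u\|_X^2+\|b\|_X^2\big)\,ds,\qquad 0\le t\le1 .$$

**Step 1: the magnetic field.** Apply $W_k$ to $\partial_tb=S_N(b\cdot\nabla u-u\cdot\nabla b)$ and pair with $W_kb$. The projection $S_N$ drops out because $S_NW_kb=W_kb$. Also $\langle u\cdot\nabla W_kb,W_kb\rangle=0$ because $\operatorname{div}u=0$. Therefore

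$$\|W_kb(t)\|_2\le\|W_kb_0\|_2+\int_0^t\Big(\|W_k(b\cdot\nabla u)\|_2+\big\|[W_k,u\cdot\nabla]b\big\|_2\Big)ds.\tag{10}$$

Sum over $k$. By (5) and Lemma 2,

$$\|b(t)\|_X\lesssim\|b_0\|_X+\int_0^t\|u\|_{X^+}\|b\|_X\,ds .$$

Gronwall's inequality gives

$$\|b(t)\|_X\le C\|b_0\|_X\exp\big(C\|u\|_{L^1_tX^+}\big).\tag{11}$$

**Step 2: the velocity.** For $0\le s\le1$, the operator $e^{\nu s\Delta}P_j$ has norm at most $e^{\nu}e^{-\nu4^js}$ on $L^2$. (The factor $e^\nu$ takes care of $j=0$.) The $L^q(0,t)$ norm of this function of $s$ is $\lesssim\min(t,4^{-j})^{1/q}$. So Duhamel's formula and Minkowski's inequality give, for $q\in\{1,2,\infty\}$ and $0<t\le1$,

$$4^{j/q}\|P_ju\|_{L^q_tL^2}\lesssim\min(4^jt,1)^{1/q}\Big(\|P_ju_0\|_2+\int_0^t\|P_jF\|_2\,ds\Big).\tag{12}$$

Multiply by $2^{j(n/2-1)}$ and sum over $j$. By Lemma 2, $\|F\|_{L^1_tX^-}\lesssim Z(t)$. Hence

$$\|u\|_{L^\infty_tX^-}+\|u\|_{L^1_tX^+}\lesssim\|u_0\|_{X^-}+Z(t),\qquad \|u\|_{L^2_tX}\lesssim\varepsilon(t)+Z(t),\tag{13}$$

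where

$$\varepsilon(t)=\sum_j\min(2^j\sqrt t,1)\,2^{j(n/2-1)}\|P_ju_0\|_2 .$$

The function $\varepsilon$ is nondecreasing and depends only on $u_0$. By dominated convergence, $\varepsilon(t)\to0$ as $t\to0$.

**Step 3: closing the estimate.** By (11) and (13), there is $K=K(n,\nu)\ge1$ such that

$$Z(t)\le K\Big(Z(t)^2+\varepsilon(t)^2+t\,\|b_0\|_X^2\,e^{K(\|u_0\|_{X^-}+Z(t))}\Big),\qquad 0\le t\le1 .$$

Put $\delta=1/(2K)$, and choose $T\in(0,1]$ so that

$$\varepsilon(T)^2+T\,\|b_0\|_X^2\,e^{K(\|u_0\|_{X^-}+1)}<\delta^2 .$$

This $T$ depends only on $n$, $\nu$, $u_0$ and $\|b_0\|_X$. If $Z(t)=\delta$ for some $t\le T$, then $\delta<2K\delta^2=\delta$, which is impossible. Since $Z$ is continuous and $Z(0)=0$, we get $Z(T)<\delta$. By (13) and (11), the solutions of (8) are bounded in the spaces (2) and in $L^2_TX$, uniformly in $N$.

**Step 4: the limit.** Write $U^N=(u^N,b^N)$ for the solution of (8). By (9), the tensors in (8) are bounded in $L^\infty_TL^1$, so their spatial Fourier transforms are uniformly bounded. Hence, for each fixed $m$, the maps $S_mU^N:[0,T]\to L^2$ are Lipschitz, uniformly in $N$.

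Pass to a subsequence along which $U^N(t)$ converges weakly in $L^2$ at every rational $t\in[0,T]$. The Lipschitz bounds, (9) and the density of $\bigcup_mS_mL^2$ in $L^2$ then give

$$U^N(t)\rightharpoonup U(t)=(u(t),b(t))\quad\text{in }L^2,\text{ for every }t\in[0,T].$$

The limit is divergence free and $U(0)=(u_0,b_0)$. Each $S_mU$ is Lipschitz in $L^2$, so $U$ is weakly continuous. For each $j$ and $t$ we have $\|P_ju(t)\|_2\le\liminf\|P_ju^N(t)\|_2$, and likewise for $b$. Fatou's lemma, in $j$ and then in $t$, shows that $U$ satisfies (2) and lies in $L^2_TX$.

Next, $U^N\to U$ in $L^2_{\rm loc}([0,T]\times\mathbb R^n)$. Indeed, $S_m$ is convolution with an $L^2$ function, so for fixed $m$ we have $S_mU^N\to S_mU$ pointwise and boundedly. The remainder is small uniformly in $N$, because

$$\|(1-S_m)(U^N-U)\|_{L^2_TL^2}\le2^{-m}\|U^N-U\|_{L^2_TX}.$$

Consequently the tensors in (8) converge in $L^1_{\rm loc}$ to those in (4). They are bounded in $L^2_TL^2$, since $U^N$ is bounded in $L^\infty_TL^2\cap L^2_TL^\infty$. So they also converge weakly in $L^2_TL^2$. For any test field $\varphi$, we have $\nabla S_N\varphi\to\nabla\varphi$ and $\nabla S_N\mathbb P\varphi\to\nabla\mathbb P\varphi$ strongly in $L^2_TL^2$. Testing (8) against $\varphi$ and letting $N\to\infty$ gives (4). This proves Theorem 1. ∎

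## 5. Complements

The same tools give the other known properties of this solution.

**Proposition 3.**

*(a) The solution constructed above belongs to $C([0,T];X^-\times X)$.*

*(b) For every $n\ge2$, weak solutions in the class (2) are unique.*

*(c) If $n=2$, then $T$ can be chosen to depend only on $\nu$, $\|u_0\|_{X^-}$ and $\|b_0\|_X$.*

The homogeneous version of (a) is in [7], part (b) is due to [4, 8] for $n=2,3$, and (c) is in [4]. The uniqueness proof in [7] uses logarithmic interpolation and Osgood's lemma. We estimate the difference of two solutions in $H^{-1/2}$, where Gronwall's inequality suffices.

*Proof of (a).* In (10), take the supremum over $t\le T$ before summing over $k$. Together with (12) for $q=\infty$, this shows that

$$\sum_j\Big(2^{j(n/2-1)}\sup_{t\le T}\|P_ju^N(t)\|_2+2^{jn/2}\sup_{t\le T}\|P_jb^N(t)\|_2\Big)$$

is bounded uniformly in $N$. By Fatou's lemma the same sum is finite for $U$. So $\sum_jP_jU$ is a uniformly convergent series of continuous functions with values in $X^-\times X$. ∎

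*Proof of (b).* Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|g\|_{H^s}=\|\langle\xi\rangle^s\hat g\|_2$. We need two estimates. The first is

$$\|fg\|_{H^{\pm1/2}}\lesssim\|f\|_X\|g\|_{H^{\pm1/2}} .\tag{14}$$

By duality it suffices to treat $H^{1/2}$, and by summation we may assume $f=P_jf$. If $\xi-\eta\in A_j$ and $|\eta|\ge2^{j+1}$, then $\langle\xi\rangle\le2\langle\eta\rangle$. So Young's inequality gives $\|f\,(1-S_j)g\|_{H^{1/2}}\lesssim\|\hat f\|_1\|g\|_{H^{1/2}}$. The product $f\,S_jg$ has frequencies below $2^{j+2}$, and $\int_{|\eta|<2^{j+1}}\langle\eta\rangle^{-1}d\eta\lesssim2^{j(n-1)}$ because $n\ge2$. Hence

$$\|f\,S_jg\|_{H^{1/2}}\lesssim2^{j/2}\|f\|_2\|\widehat{S_jg}\|_1\lesssim2^{jn/2}\|f\|_2\|g\|_{H^{1/2}} .$$

This proves (14).

The second estimate, for real $z\in H^1$ and divergence-free $u\in X^+$, is

$$\big|\langle u\cdot\nabla z,z\rangle_{H^{-1/2}}\big|\lesssim\|u\|_{X^+}\|z\|_{H^{-1/2}}^2 .\tag{15}$$

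Let $J$ be the multiplier with symbol $\langle\xi\rangle^{-1}$. Since $u\cdot\nabla$ is skew-symmetric, the left side equals $\frac12|\langle[J,u\cdot\nabla]z,z\rangle|$. Since $\operatorname{div}u=0$, we have $\eta\cdot\hat u(\xi-\eta)=\xi\cdot\hat u(\xi-\eta)$. This number therefore has modulus at most $|\xi|^{1/2}|\eta|^{1/2}|\hat u(\xi-\eta)|$. So the Fourier kernel of the commutator satisfies

$$\big|\langle\xi\rangle^{-1}-\langle\eta\rangle^{-1}\big|\,|\eta\cdot\hat u(\xi-\eta)|\le\frac{|\xi-\eta|\,|\hat u(\xi-\eta)|}{\langle\xi\rangle^{1/2}\langle\eta\rangle^{1/2}} .$$

Young's inequality and (3) now give (15).

Let $(u,b)$ and $(\tilde u,\tilde b)$ be two solutions in the class (2) with the same data. The differences $v=u-\tilde u$ and $z=b-\tilde b$ satisfy

$$
\begin{aligned}
\partial_tv-\nu\Delta v&=\mathbb P\operatorname{div}(b\otimes z+z\otimes\tilde b-u\otimes v-v\otimes\tilde u),\\
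\partial_tz+u\cdot\nabla z&=z\cdot\nabla u+\operatorname{div}(\tilde b\otimes v-v\otimes\tilde b).
\end{aligned}
$$

Both differences lie in $L^2_TH^1$, and by (4) their time derivatives lie in $L^2_TH^{-1}$. Thus $y=\|v\|_{H^{-1/2}}^2+\|z\|_{H^{-1/2}}^2$ is absolutely continuous, and we may pair the equations with $v$ and $z$ in $H^{-1/2}$. Put $M=\|u\|_X+\|\tilde u\|_X+\|b\|_X+\|\tilde b\|_X$, which is in $L^2(0,T)$ by (3). By (14) and (15),

$$\tfrac12y'+\nu\|v\|_{H^{1/2}}^2\le\nu y+CM\sqrt y\,\|v\|_{H^{1/2}}+C\|u\|_{X^+}\,y .$$

Hence $y'\lesssim(1+M^2+\|u\|_{X^+})\,y$. The coefficient is integrable and $y(0)=0$, so $y\equiv0$. ∎

*Proof of (c).* Let $(u,b)$ solve (8) with $n=2$, and put $a(s)=\|\hat u(s)\|_1$. Suppose that $t\le1$ and $\int_0^t\|b\|_X^2\,ds\le1$. We first show that

$$\|a\|_{L^2(0,t)}\lesssim\|u_0\|_{X^-}+1+E^2.\tag{16}$$

In Duhamel's formula for $u$, the terms coming from $u_0$ and $b\otimes b$ have $L^2_tX$ norm $\lesssim\|u_0\|_{X^-}+1$, as in Step 2. By (3), this bounds their contribution to (16). By the Hölder and Hausdorff–Young inequalities, the remaining term contributes to $a(\tau)$ at most

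$$\int_0^\tau\big\|e^{-\nu(\tau-s)|\xi|^2}\big\|_{4/3}\,\big\|\widehat{u\cdot\nabla u}(s)\big\|_4\,ds\lesssim\int_0^\tau(\tau-s)^{-3/4}\|u\cdot\nabla u(s)\|_{4/3}\,ds .$$

Convolution with $|s|^{-3/4}$ maps $L^{4/3}(\mathbb R)$ to $L^2(\mathbb R)$, by the Hardy–Littlewood–Sobolev inequality. Ladyzhenskaya's inequality $\|u\|_4^2\lesssim\|u\|_2\|\nabla u\|_2$ and (9) give

$$\|u\cdot\nabla u\|_{L^{4/3}_tL^{4/3}}\le\|u\|_{L^4_tL^4}\|\nabla u\|_{L^2_tL^2}\lesssim E^2.$$

This proves (16).

By (5), (7) and (3), $\|u\otimes u\|_X\lesssim a\,\|u\|_{X^-}^{1/2}\|u\|_{X^+}^{1/2}$. Use this when summing (12) for $q=1,\infty$, and absorb the $X^+$ norm into the left side. For $\tau\le t$ we get

$$\|u(\tau)\|_{X^-}+\|u\|_{L^1_\tau X^+}\lesssim\|u_0\|_{X^-}+1+\int_0^\tau a^2\|u\|_{X^-}\,ds .$$

By Gronwall's inequality and (16), the left side is at most a constant $L$. Since $E\le\|u_0\|_{X^-}+\|b_0\|_X$, we can take $L$ to depend only on $\nu$, $\|u_0\|_{X^-}$ and $\|b_0\|_X$. Then (11) gives

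$$\int_0^t\|b\|_X^2\,ds\le Ct\,\|b_0\|_X^2\,e^{CL}.$$

Choose $T\in(0,1]$ with $CT\|b_0\|_X^2e^{CL}<1$. By continuity, $\int_0^t\|b\|_X^2\,ds$ never reaches $1$ on $[0,T]$. So the solutions of (8) are uniformly bounded in the spaces (2) and, by (3), in $L^2_TX$. Step 4 now applies unchanged. ∎
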